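\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\slS}{\slashed S}
\newcommand{\slD}{\slashed D}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Cl}{\mathrm{Cl}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Links as blow up sets for the Seiberg--Witten equations with two spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haydys showed that if a blow up set for the Seiberg--Witten equations with two spinors, twisted by the spinor bundle of an integral homology sphere, is a link, then the Alexander polynomial of its branching part vanishes at $-1$. We prove the converse and determine all links which are blow up sets for some Riemannian metric. This follows from a description of the cohomology classes of $\Z/2$ harmonic 1-forms with a prescribed smooth zero set on any closed oriented three-manifold. We also show that for limits of monopoles on a homology sphere the blow up set is disconnected without any regularity assumption.
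\end{abstract}

\section{Introduction}

In several gauge theories a divergent sequence of solutions can be rescaled so that it converges away from a set of codimension two. One would like to know which sets can appear in the limiting equations. For the equations studied by Haydys in~\cite{H22}, we answer this question when the set is smooth and the metric may vary.

Let $M$ be a closed connected oriented Riemannian three-manifold with spinor bundle $\slS$, and let $\cL$ be a Hermitian line bundle. The Seiberg--Witten equations with two spinors depend on an auxiliary $\mathrm{SU}(2)$-bundle with a connection. Throughout, this is $\slS$ with the Levi-Civita connection. The unknowns are then a Hermitian connection $a$ on $\cL$ and a section $\Psi$ of $\mathrm{Hom}(\slS,\slS\otimes\cL)$, subject to
\begin{equation}\label{Eq_SW}
\slD_a\Psi=0,\qquad F_a=\mu(\Psi):=\Psi\Psi^*-\tfrac12|\Psi|^2 .
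\end{equation}
By~\cite{HW,T14}, if $(a_k,\Psi_k)$ are solutions with $\|\Psi_k\|_{L^2}\to\infty$, then a subsequence of $(a_k,\Psi_k/\|\Psi_k\|_{L^2})$ converges up to gauge, outside a closed set $Z$ of Hausdorff dimension at most one, to a solution of
\begin{equation}\label{Eq_Lim}
\slD_a\Psi=0,\qquad \mu(\Psi)=0\qquad\text{over }M\setminus Z .
\end{equation}

\begin{defn}[\cite{H19,H22}]\label{Def_BlowUp}
A closed nowhere dense set $Z$ is a \emph{blow up set} if \eqref{Eq_Lim} has a solution for which $\nabla^a\Psi\in L^2$ and $|\Psi|$ extends to a H\"older function on $M$ with zero set $Z$.
\end{defn}

The connection $a$ of such a solution is flat with monodromy in $\{\pm1\}$. The \emph{branching set} $Z_1\subset Z$ consists of those points in every neighbourhood of which the monodromy is non-trivial. If $Z$ is a link, then $Z_1$ is a sublink, and we put $Z_0:=Z\setminus Z_1$.

The main theorem of~\cite{H22} says that if $M$ is an integral homology sphere and a non-empty blow up set $Z$ is a link, then $\Delta_{Z_1}(-1)=0$, where $\Delta$ is the Alexander polynomial. In particular, $Z$ is disconnected. Our first result turns this into a criterion.

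\begin{thm}\label{Thm_Main}
Let $Z=Z_1\sqcup Z_0$ be a non-empty link in an integral homology sphere $M$, and let $\pi\colon\hat M\to M$ be the double covering branched along $Z_1$. The following are equivalent.
\begin{enumerate}[(a)]
\item For some smooth Riemannian metric on $M$, the link $Z$ is a blow up set with branching set $Z_1$.
\item $Z_1\ne\varnothing$, and the components of $\pi^{-1}(Z_0)$ do not span $H_1(\hat M;\R)$.
\end{enumerate}
In particular, a non-empty link $L$ is the branching set of a smooth blow up set for some metric if and only if $\Delta_L(-1)=0$. In this case $L$ itself is a blow up set.
\end{thm}

For example, two parallel copies of any knot in $S^3$ with linking number zero form a blow up set. Condition~(b) also gives new restrictions. The only sublinks of the Borromean rings with $\Delta(-1)=0$ are the two-component unlinks. For these $\hat M=S^1\times S^2$, and each lift of the third component winds twice around $S^1$. Hence the Borromean rings are never a blow up set, although~\cite{H22} does not exclude them.

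Solutions of~\eqref{Eq_Lim} are equivalent to the following objects, see Lemma~\ref{Lem_Dictionary}.

\begin{defn}[\cite{T13}]
A \emph{$\Z/2$ harmonic 1-form} on a closed Riemannian $n$-manifold is a triple $(\om,Z,\cI)$. Here $Z$ is closed and of Hausdorff dimension at most $n-2$, $\cI\to M\setminus Z$ is a Euclidean line bundle, and $\om$ is an $\cI$-valued 1-form such that $d\om=0=d^*\om$, $\nabla\om\in L^2$, and $|\om|$ extends to a H\"older function on $M$ with zero set $Z$.
\end{defn}

Define $Z_1$ by the monodromy of $\cI$ as above. Both $\cI$ and $\om$ extend over $M\setminus Z_1$, so $\om$ has a class in $H^1(M\setminus Z_1;\cI)$. Theorem~\ref{Thm_Main} is a consequence of the next result.

\begin{thm}\label{Thm_Classes}
Let $Z$ be a link in a closed connected oriented three-manifold $M$, and let $\cI\to M\setminus Z$ be a Euclidean line bundle with $Z_1\neq\varnothing$. A class $c\in H^1(M\setminus Z_1;\cI)$ is represented, for some metric, by a $\Z/2$ harmonic 1-form whose zero set is exactly $Z$ if and only if $c\ne0$ and $c|_{Z_0}=0$.
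\end{thm}

If isolated extra zeros are allowed, one can ask for nondegeneracy instead, and this makes sense in every dimension. Suppose $Z_1$ is a submanifold of codimension two. The $\cI$-valued functions $\Re(Az^{3/2})$, $A\in\C$, on its normal planes form a plane bundle $\cB\to Z_1$, whose isomorphism class does not depend on the metric. By~\cite{Don}, near $Z_1$ we have $\om=df$ with $f=\Re(Az^{3/2})+O(|z|^{5/2})$. The form is \emph{nondegenerate} if this leading term, a section of $\cB$, vanishes nowhere.

\begin{thm}\label{Thm_Nondeg}
Let $Z_1\ne\varnothing$ be a closed submanifold of codimension two in a closed connected oriented manifold $M$ of dimension $n\ge3$. Let $\cI\to M\setminus Z_1$ have monodromy $-1$ along every meridian. A class $c\in H^1(M\setminus Z_1;\cI)$ is represented, for some metric, by a nondegenerate $\Z/2$ harmonic 1-form if and only if $c\ne0$ and $\cB$ has a nowhere vanishing section. The last condition always holds for $n=3$.
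\end{thm}

The closest earlier result is due to Chen and He~\cite[Thm.\,1.5]{CH}. They showed that two knots lying in disjoint balls of a closed oriented three-manifold form the branching set of a nondegenerate $\Z/2$ harmonic 1-form, with finitely many further zeros, for some metric. Chen, He and Salm~\cite{CHS} prescribed branching sets in $\R^n$ and inserted them into small balls of closed manifolds which already carry a $\Z/2$ harmonic 1-form. He, Wentworth and Zhang~\cite{HWZ} proved existence for all metrics on reducible and Haken manifolds, without prescribing the branching set. In Theorems~\ref{Thm_Main}, \ref{Thm_Classes} and~\ref{Thm_Nondeg} the embedding is arbitrary. The metric cannot be prescribed as well, since positive Ricci curvature rules out $\Z/2$ harmonic 1-forms.

Definition~\ref{Def_BlowUp} does not require a solution to be a limit of monopoles, and we do not claim that those constructed here are. For solutions which are such limits, the smoothness hypothesis in Haydys' theorem can be dropped.

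\begin{thm}\label{Thm_Singular}
Let $M$ be an integral homology sphere, and let $(a,\Psi,Z)$ with $Z\ne\varnothing$ be a rescaled limit of solutions of~\eqref{Eq_SW}, with associated line bundle $\cI$. Then $H^1_c(M\setminus Z_1;\cI)\neq0$. Moreover, there is a closed connected surface $\Sigma\subset M\setminus Z_1$ such that $\cI|_\Sigma$ is trivial and $Z_1$ meets both sides of $\Sigma$. Neither $Z_1$ nor $Z$ is connected.
\end{thm}

For a link the first conclusion is equivalent to $\Delta_{Z_1}(-1)=0$. We do not know whether Theorem~\ref{Thm_Singular} holds for all non-smooth blow up sets in the sense of Definition~\ref{Def_BlowUp}.

\medskip

As in~\cite{CH}, we construct the form first and the metric afterwards. This method goes back to Calabi~\cite{Cal}, see also~\cite{FKL}, and was adapted to two-valued forms by Chen, He and Yan~\cite{CHY}. There are two new steps. The first produces, in any non-zero class, a form with a prescribed germ along $Z$ which satisfies Calabi's transitivity condition (Proposition~\ref{Prop_Transitive}). The second absorbs all other zeros into $Z_1$ (Proposition~\ref{Prop_Absorb}).

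\section{Basic constructions}

Let $(\om,Z,\cI)$ be a $\Z/2$ harmonic 1-form. Fix a smooth function $\eta\colon\R\to[0,1]$ which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. The standard cut-off functions $\eta_j:=\eta(j+\log|\om|)$ have compact support in $M\setminus Z$ and tend to $1$ there. Since $|\om||d\eta_j|\le C|\nabla\om|$ and $d\eta_j$ is supported in $\{|\om|\le e^{1-j}\}$, we have
\begin{equation}\label{Eq_Cutoff}
|\om|\,|d\eta_j|\longrightarrow0\quad\text{in }L^2 .
\end{equation}

\begin{lem}\label{Lem_Basic}
The form $\om$ extends to a smooth harmonic $\cI$-valued form on $M\setminus Z_1$. If $h$ is a smooth section of $\cI$ over $M\setminus Z$ such that $h$ and $dh$ are bounded, then
\begin{equation}\label{Eq_Orth}
\int dh\wedge*\om=0 .
\end{equation}
If $Z_1$ is empty or a submanifold, then $[\om]\ne0$ in $H^1(M\setminus Z_1;\cI)$.
\end{lem}
\begin{proof}
The set $Z$ does not separate any ball, so $\cI$ extends uniquely over $M\setminus Z_1$. By~\eqref{Eq_Cutoff}, $(d+d^*)(\eta_j\om)\to0$. Hence $\om$ is weakly harmonic on $M\setminus Z_1$, and therefore smooth. Next, $\int\eta_j\,dh\wedge*\om=-\int h\,d\eta_j\wedge*\om\to0$. Finally, if $Z_1$ is a submanifold, then $M\setminus Z_1$ has finite intrinsic diameter. A primitive of $\om$ would thus be bounded, and \eqref{Eq_Orth} would give $\om=0$.
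\end{proof}

The following is essentially contained in~\cite[App.\,A]{HW} and~\cite{H22}.

\begin{lem}\label{Lem_Dictionary}
Let $(a,\Psi)$ be as in Definition~\ref{Def_BlowUp}, with $Z$ non-empty and of dimension at most one. Then $(\cL,a)=\cI\otimes\C$ over $M\setminus Z$ and $\Psi=\Cl(\om)$ for a $\Z/2$ harmonic 1-form $(\om,Z,\cI)$, where $\Cl$ is the Clifford multiplication. Conversely, if $Z$ is a link in an integral homology sphere, every $\Z/2$ harmonic 1-form $(\om,Z,\cI)$ arises in this way.
\end{lem}
\begin{proof}
The equation $\mu(\Psi)=0$ says that $\Psi$ is a multiple of a unitary map. Equivalently, $\Psi=s+\Cl(\om)$, where the function $s$ and the 1-form $\om$ take values in a real line subbundle $\cI\subset\cL$. Write $a=a_0+i\alpha$, where $a_0$ is the flat connection preserving $\cI$. The imaginary part of the Dirac equation gives $\alpha=0$. The real part reads $d^*\om=0$, $ds=\pm*d\om$. Hence $d^*ds=0$. With cut-off functions built from $|\Psi|$ we get $\int\eta_j|ds|^2=-\int s\langle d\eta_j,ds\rangle\to0$. Thus $|s|$ is constant, and $s=0$ because $Z\ne\varnothing$.

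For the converse it remains to extend $\cI\otimes\C$ over $M$. Its first Chern class is torsion and $H^2(M\setminus Z;\Z)$ is free, so this bundle is trivial.
\end{proof}

Until the end of Section~\ref{Sect_Transitive}, $M$ is a closed connected oriented manifold of dimension $n\ge3$, with no metric chosen. We fix a closed submanifold $Z=Z_1\sqcup Z_0$ of codimension two with $Z_1\ne\varnothing$, and a Euclidean line bundle $\cI\to M\setminus Z_1$ with monodromy $-1$ along the meridians of $Z_1$. The twisted cohomology of such a meridian vanishes. Hence, for a tubular neighbourhood $U$ of $Z_1$,
\begin{equation}\label{Eq_Vanish}
H^*(U\setminus Z_1;\cI)=0 .
\end{equation}
The unit sphere bundle of $\cI$ completes to a connected double covering $\pi\colon\hat M\to M$ branched along $Z_1$. An $\cI$-valued form $\om$ is the same as an anti-invariant form $\hat\om$ on $\hat M\setminus\pi^{-1}(Z_1)$. By~\eqref{Eq_Vanish} and the Mayer--Vietoris sequence, $H^1(M\setminus Z_1;\cI)$ is the anti-invariant part of $H^1(\hat M;\R)$.

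We shall use the following two-valued function on $\C\times\R$:
\begin{equation}\label{Eq_F}
F(z,t):=\Re\bigl(z^{3/2}G\bigr),\qquad G:=t^2-\tfrac15|z|^2-\tfrac25z^2-i\e_0tz .
\end{equation}

\begin{lem}\label{Lem_F}
The function $F$ is harmonic and homogeneous of degree $7/2$. If $\e_0>0$ is small, then $dF\ne0$ off the $t$-axis, and the zero set of $F$ on the unit sphere consists of three arcs joining the poles, otherwise disjoint, and one circle disjoint from them.
\end{lem}

The proof is given in Appendix~\ref{App_F}. Fix such an $\e_0$. Near the points of the axis other than the origin, $\zeta:=zG^{2/3}$ and $t$ are smooth coordinates, and $F=\Re\zeta^{3/2}$.

\begin{defn}
Let $\om$ be a closed $\cI$-valued 1-form on $M\setminus Z_1$, and put $Z(\om):=Z_1\cup\om^{-1}(0)$. We call $\om$ \emph{admissible} if $Z\subset Z(\om)$ and each $p\in Z(\om)$ is the origin of a chart with values in $\R^n=\C_z\times\R^{n-2}_t$ in which $\om=\pm d\Phi$, where one of the following holds:
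\begin{itemize}
\item[(S)] $p\notin Z$, and $\Phi$ is a nondegenerate harmonic quadratic form;
\item[(L)] $Z=\{z=0\}$ and $\Phi=\Re z^\nu$, with $\nu=3/2$ on $Z_1$ and $\nu=2$ on $Z_0$;
\item[(D)] $n=3$, $Z=Z_1=\{z=0\}$ in the chart, and $\Phi=F$.
\end{itemize}
\end{defn}

There are finitely many points of types (S) and (D). By the Morse lemma, every nondegenerate zero with indefinite Hessian is of type (S). The local primitives $\pm\Phi$ vanish on $Z(\om)$, so they fit together to a continuous primitive of $\hat\om$ near $\pi^{-1}(Z(\om))$.

Put $X:=\hat M\setminus\pi^{-1}(Z(\om))$. A piecewise smooth path $\gamma$ in $X$ is \emph{positive} if $\hat\om(\dot\gamma)>0$. Positivity is preserved by rounding corners and by $C^1$-small perturbations. Write $x\prec y$ if a positive path runs from $x$ to $y$. This relation is transitive and defines an open subset of $X\times X$. We say that $\om$ is \emph{transitive} if $x\prec y$ for all $x,y\in X$.

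\begin{proposition}\label{Prop_Metric}
If $\om$ is admissible and transitive, then $(\om,Z(\om),\cI)$ is a $\Z/2$ harmonic 1-form for some smooth metric on $M$.
\end{proposition}
\begin{proof}
For any metric, the models show that $|\om|$ is H\"older and that $|\nabla\om|=O(\mathrm{dist}(\cdot,Z_1)^{-1/2})$ is square integrable. We need to achieve $d*\om=0$. Since $n\ge3$, the map $g\mapsto\sigma:=g^{-1}\otimes\vol_g$ is a bijection from metrics to positive definite sections of $S^2TM\otimes\Lambda^nT^*M$. The form $*_g\om$ is the contraction $\sigma(\om)$, which is linear in $\sigma$.

\smallskip
\emph{Step 1: a metric near $Z(\om)$.} Cover $Z(\om)$ by finitely many charts as in the definition. Their Euclidean metrics give tensors $\sigma_i$ with $d\sigma_i(\om)=0$. Put $\sigma:=\sum\chi_i\sigma_i$, using a partition of unity near $Z(\om)$ which is constant near the points of types (S) and (D). The error $d\sigma(\om)=\sum d\chi_i\wedge\sigma_i(\om)$ vanishes near these points, and it is linear in $\om$ with smooth coefficients. Near $Z(\om)$ it is therefore a finite sum of terms $\Re(hz^{\nu-1})\vol$, where $h$ is smooth and compactly supported in a chart of type (L). It suffices to write each such term, near $Z$, as $d\sigma'(\om)$ for a smooth symmetric $\sigma'$ which is supported in the chart and vanishes on $Z$. Subtracting these from $\sigma$ preserves positivity near $Z$.

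In the chart, identify $(n-1)$-forms with vector fields. For a smooth complex function $m$, the tensor $\frac2\nu\Re(zm\,\partial_z\otimes\partial_z)$ sends $d\Phi$ to a vector field with divergence
\[
\Re\partial_z(mz^\nu)=\Re\bigl(z^{\nu-1}(z\partial_zm+\nu m)\bigr).
\]
Let $\sum h_{jk}(t)z^j\bar z^k$ be the Taylor series of $h$. By Borel's lemma there is an $m$, compactly supported in $t$, with Taylor coefficients $h_{jk}/(j+\nu)$. The remaining error $u$ vanishes to infinite order at $z=0$. So does the vector field
\[
W:=\Bigl(\int_0^1u(sz,t)\,s\,ds\Bigr)(z\partial_z+\bar z\partial_{\bar z}),
\]
and $\operatorname{div}W=u$. With $Y:=\nabla\Phi/|\nabla\Phi|^2$, the symmetric tensor
\[
W\otimes Y+Y\otimes W-d\Phi(W)\,Y\otimes Y
\]
sends $d\Phi$ to $W$. It is single-valued and vanishes to infinite order at $z=0$, hence it is smooth. The sum of the two tensors, cut off in $|z|$, is the required $\sigma'$.

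\smallskip
\emph{Step 2: a metric on $M$.} This is Calabi's argument, cf.~\cite[Thm.\,1.2]{CHY}. By Step~1 there is a positive $\sigma_0$ with $d\sigma_0(\om)=0$ on a disjoint union $U$ of tubes and balls around the components of $Z(\om)$. By~\eqref{Eq_Vanish}, and since $\dim Z_0=n-2$, we have $H^{n-1}(U\setminus Z_1;\cI)=0$. Cutting off a primitive of $\sigma_0(\om)$ yields a closed $\cI$-valued form $\beta_0$ on $M\setminus Z_1$ which equals $\sigma_0(\om)$ on a smaller neighbourhood $U'$ of $Z(\om)$.

By transitivity and general position, each $x\in M\setminus U'$ lies on an embedded circle which lifts to a positive loop. The lift trivializes $\cI$ on a thin tube $S^1\times D^{n-1}$ disjoint from $Z(\om)$. The pull-back $\beta_x$ of a suitably oriented bump form on $D^{n-1}$ is closed and satisfies $\om\wedge\beta_x\ge0$, with strict inequality at $x$. Hence, for finitely many points $x_i$ and large $\Lambda$, the closed form $\beta:=\beta_0+\Lambda\sum\beta_{x_i}$ satisfies $\om\wedge\beta>0$ off $Z(\om)$. It equals $\sigma_0(\om)$ on a neighbourhood $U''$ of $Z(\om)$.

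Off $Z(\om)$ write $\beta=\iota_V\Omega$ for a volume form $\Omega$, so that $\om(V)>0$. Choose a positive definite section $Q$ of $S^2\ker\om$. Then $\sigma_1:=(V\otimes V/\om(V)+Q)\otimes\Omega$ is positive definite and $\sigma_1(\om)=\beta$. If $\chi$ is a cut-off function supported in $U''$ and equal to $1$ near $Z(\om)$, then $\chi\sigma_0+(1-\chi)\sigma_1$ defines a smooth metric with $*\om=\beta$.
\end{proof}

\section{Transitive forms in a cohomology class}\label{Sect_Transitive}

We begin with a maximum principle for admissible forms.

\begin{lem}\label{Lem_Escape}
Let $\om$ be admissible, and let $N\subset\hat M$ be an open set such that $\hat\om$ has a continuous primitive $f$ near $\bar N$. For each $x\in X$ there are $y',y''\in X\setminus N$ with $y'\prec x\prec y''$.
\end{lem}
\begin{proof}
By symmetry it suffices to find $y''$. Suppose that $A:=\{y\mid x\prec y\}$ lies in $N$. Let $f|_{\bar A}$ attain its maximum at $y$, and normalize $f(y)=0$. We obtain a contradiction by showing that every $v\in X$ close to $y$ is joined by a positive path, staying close to $y$, to a point where $f>0$. This is clear if $y\in X$, and also if $f(v)\ge0$.

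In the remaining case $f(v)<0$, and $f$ is one of the models, homogeneous of some degree $d>0$ about $y$. The unit sphere about $y$ in $\hat M$, with the zeros removed, is connected, and $f$ takes positive values on it. By Euler's identity, $0$ is a regular value of $f$ on this set. Choose a path $\vartheta(s)$ in it which starts at $v/|v|$ and ends just after its first, transverse, crossing of $f^{-1}(0)$. The derivative of $f$ along $r(s)\vartheta(s)$ is
\[
r^d\bigl((f\circ\vartheta)'+d\,(r'/r)\,f\circ\vartheta\bigr).
\]
Take $r$ non-increasing with $r(0)=|v|$, with $r'/r$ very negative until shortly before the crossing, and constant from the crossing on. Then this derivative is positive.
\end{proof}

Call a finite set $P\subset X$ a \emph{base} for $\om$ if for every $x\in X$ there are $p',p''\in P$ with $p'\prec x\prec p''$. A form with a one-point base is transitive. Conversely, every point of $X$ is a base for a transitive form. The compactness argument in (ii) below is similar to one used in~\cite{CHY}.

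\begin{lem}\label{Lem_Base}
Let $\om$ be admissible.
\begin{enumerate}[(i)]
\item There is a base for $\om$ on which $\pi$ is injective.
\item Let $P$ be a base. Let $K\subset M\setminus\pi(P)$ be a finite union of disjoint embedded compact arcs, each of which meets $Z$ at most in its initial point. Then $K$ has a neighbourhood $U$ such that $P$ is a base for every admissible form $\om+dh$ with $h$ supported in $U$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Choose a neighbourhood $N$ of $\pi^{-1}(Z(\om))$ as in Lemma~\ref{Lem_Escape}. The open sets $\{x\mid p'\prec x\prec p''\}$, where $p',p''\in X$, cover the compact set $\hat M\setminus N$. Take a finite subcover. It remains a cover if the points $p',p''$ are moved slightly, so we may assume that they have distinct images in $M$. By Lemma~\ref{Lem_Escape} they form a base.

(ii) Attaching $K$ to $Z(\om)$ creates no new loops. Hence $\pi^{-1}(K\cup Z(\om))$ has a neighbourhood $N$ as in Lemma~\ref{Lem_Escape}. Each $x\notin N$ lies on a positive path from $P$ to $P$. Since $n\ge3$, this path can be chosen to miss $\pi^{-1}(K)$. Small deformations of it serve all points near $x$. By compactness, $K$ has a neighbourhood $U$, with $\pi^{-1}(\bar U)\subset N\setminus P$, such that for all $x\notin N$ these paths can be chosen to miss $\pi^{-1}(U)$. They remain positive for $\om+dh$. Now apply Lemma~\ref{Lem_Escape} to $\om+dh$ and $N$.
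\end{proof}

Notice that $h$ need not be small. The next lemma makes a function increase along a given arc at the cost of creating saddles only.

\begin{lem}\label{Lem_Arc}
Let $f$ be a smooth function near an embedded arc $\gamma\colon[0,1]\to M$. Suppose that $f(\gamma(1))>f(\gamma(0))$ and that $(f\circ\gamma)'>0$ at both ends. Suppose also that either $df\neq0$ on $\gamma$, or the only critical point on $\gamma$ is a nondegenerate local maximum $p=\gamma(s_0)$ with $f(p)<f(\gamma(1))$.

Then $f$ can be modified in an arbitrarily thin neighbourhood of a fixed compact subarc of $\gamma((0,1))$ so that $(f\circ\gamma)'>0$ everywhere and all critical points in this neighbourhood are nondegenerate with indefinite Hessian.
\end{lem}
\begin{proof}
Choose tubular coordinates $(s,x)\in[0,1]\times\R^{n-1}$ such that $\partial_xf(s,0)\ne0$ except at $p$. This is possible because, among the hyperplanes transverse to $\dot\gamma(s)$, which form a space of dimension $n-1\ge2$, only $\ker df$ has to be avoided.

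Choose a function $h(s)$ with $h'>0$ which equals $f(s,0)$ near the ends and, if $p$ is present, satisfies $h(s_0)>f(p)$. Put $b(s):=h(s)-f(s,0)$, and fix $\delta>0$ with $\delta|b'|\le h'/2$. For small $\rho_0>0$ there is a smooth function $\phi\colon[0,\infty)\to[0,1]$ which equals $1$ near $0$, is at least $1-\delta$ on $[0,\rho_0]$, equals $\exp(-3\rho/(1-\rho))$ on $[\rho_0,1)$, and vanishes on $[1,\infty)$. On $[\rho_0,1)$ we have
\begin{equation}\label{Eq_phi}
\phi'<0,\qquad \phi\le|\phi'|,\qquad \phi''\ge(1-\rho)^{-2}|\phi'| .
\end{equation}
Set $f_\e:=f+b(s)\phi(\rho)$, where $\rho:=|x|/\e$. Below, $c$ and $C$ denote positive constants independent of $\e$. For $\rho\le\rho_0$ and small $\e$,
\[
\partial_sf_\e=h'-(1-\phi)b'+O(\e)>0 .
\]
Consider a critical point of $f_\e$ with $\rho_0\le\rho\le1$. It satisfies
\begin{equation}\label{Eq_Crit}
\e^{-1}|b\phi'|=|\partial_xf| .
\end{equation}
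Let $e_1:=x/|x|$, and let $e_2\in\R^{n-1}$ be a unit vector orthogonal to $e_1$. The Hessian of $f_\e$ takes the following values on these vectors:
\[
H_1=\e^{-2}b\phi''+\partial^2_{e_1}f,\qquad H_2=\e^{-2}b\phi'/\rho+\partial^2_{e_2}f .
\]
We claim that $H_1H_2<0$ if $\e$ is small.

If $p$ is present, let $J$ be an open interval about $s_0$ such that, for $s\in J$ and small $x$, we have $b\ge c$, $|df|\ge c|x|$, and the Hessian of $f$ is negative definite. Otherwise put $J=\varnothing$. If $s\notin J$, then $|\partial_xf|\ge c$. By~\eqref{Eq_phi} and~\eqref{Eq_Crit}, the first terms of $H_1$ and $H_2$ have opposite signs and absolute values at least $c/\e$. The other terms are bounded, so the claim holds.

If $s\in J$, then $H_2<0$. Moreover, $df=-d(b\phi)$ gives
\[
c\e\le|df|\le C\e^{-1}|\phi'|,
\]
so $\rho<1$ and $\e^{-2}|\phi'|\ge c$. On the other hand, \eqref{Eq_Crit} gives $|\phi'|\le C\e$, which forces $\rho\to1$ uniformly as $\e\to0$. Hence $H_1\ge c(1-\rho)^{-2}-C>0$. This proves the claim.

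Thus the critical set of $f_\e$ in the tube is compact and disjoint from $\gamma$, and the Hessian is indefinite near it. A generic $C^2$-small perturbation supported near this set finishes the proof.
\end{proof}

\begin{proposition}\label{Prop_Transitive}
Let $c\in H^1(M\setminus Z_1;\cI)$ satisfy $c\ne0$ and $c|_{Z_0}=0$. Suppose that either $n=3$, or $Z_0=\varnothing$ and $\cB$ has a nowhere vanishing section. Then $c$ contains a transitive admissible form without points of type \textup{(D)}.
\end{proposition}
\begin{proof}
The $\cI$-valued functions $\Re(Az^\nu)$ on the normal planes form a plane bundle over $Z$. It has a nowhere vanishing section: for $n=3$ it is an oriented bundle over a union of circles, and otherwise this is assumed. Such a section is an $\cI$-valued function $f$ on a tubular neighbourhood of $Z$, and it is of type (L) in the local coordinate $A^{1/\nu}z$. By~\eqref{Eq_Vanish} and the assumption $c|_{Z_0}=0$, the class $c$ has a representative $\om$ which equals $df$ near $Z$. After adding a generic small exact form supported away from $Z$, the zeros of $\om$ outside $Z$ are nondegenerate, hence finite in number.

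The space $X$ is connected. Since $c\ne0$ and loops can be pushed off sets of codimension two, $\hat\om$ has a non-zero period on $X$. Consequently:
\begin{itemize}
\item[$(*)$] any two points of $X$ are joined by paths in $X$ over which the integral of $\hat\om$ is arbitrarily large.
\end{itemize}
By general position, finitely many such paths, whose endpoints have distinct images, can be chosen to project to disjoint embedded arcs in $M$. Near each of these arcs the lift trivializes $\cI$, and $\om$ has a primitive.

A zero of $\om$ with definite Hessian has a lift $p$ which is a local maximum of the primitive. Take a short segment through $p$ and prolong it by $(*)$ to an arc as in Lemma~\ref{Lem_Arc}. The lemma removes this zero, creates only zeros of type (S), and does not change the class. After finitely many steps $\om$ is admissible.

Let $P=\{p_1,\dots,p_m\}$ be a base as in Lemma~\ref{Lem_Base}(i). Choose a short positive segment centred at each $p_i$. By $(*)$, join the end of the $i$-th segment to the beginning of the next one, cyclically, by a path $\gamma_i$ with positive integral, so that the resulting loop is smooth and projects to an embedded circle. Apply Lemma~\ref{Lem_Base}(ii) to $K=\bigcup\pi(\gamma_i)$. Then apply Lemma~\ref{Lem_Arc} to each $\pi(\gamma_i)$, making the modifications inside $U$, with disjoint supports, and away from the short segments. The new form is admissible, has base $P$, and all points of $P$ lie on one positive loop. Hence it is transitive.
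\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{Thm_Nondeg}}]
The conditions are necessary by Lemma~\ref{Lem_Basic} and the definition of nondegeneracy. Conversely, apply Propositions~\ref{Prop_Transitive} and~\ref{Prop_Metric} with $Z=Z_1$. Near each point of $Z_1$ the primitive equals $\Re z^{3/2}$ in a smooth chart. It is therefore not $O(|z|^{5/2})$ on any normal disc, so its leading term vanishes nowhere.
\end{proof}

\section{Blow up sets}

From now on $n=3$. To make the zero set equal to $Z$ we must remove the points of type (S). Each of them can be traded for a point of type (D).

\begin{proposition}\label{Prop_Absorb}
Let $\om$ be admissible and transitive, and let $p$ be a zero of type \textup{(S)}. Then there is a transitive admissible form $\om'$ in the same class with $Z(\om')=Z(\om)\setminus\{p\}$.
\end{proposition}
\begin{proof}
We enclose $p$ and a short piece of $Z_1$ in a ball on whose boundary the primitive of $\om$ has the same zero set as $F$. We then refill the ball using $F$.

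\smallskip
\emph{Step 1: an arc.} Let $q\in Z_1$ be a point of type (L), with chart $(z,t)$. Near one of the two lifts of $p$ the primitive of $\hat\om$ is $\mathrm{const}+|x|^2-s^2$ in suitable coordinates $(s,x)\in\R\times\R^2$. By transitivity there is a smooth path in $\hat M$ which does the following. It leaves $q$ along the ray $\{z>0,\ t=0\}$, on the sheet where $\Re z^{3/2}>0$. It is positive until it reaches this lift of $p$, which it crosses along the $s$-axis. From then on it is negative, and it continues until the total integral of $\hat\om$ is below zero. For the last part one runs backwards around a positive loop sufficiently often.

By general position we may assume that the projection $\gamma$ of this path is an embedded arc meeting $Z(\om)$ only in $q$ and $p$. Choose a point of $X$ not lying over $\gamma$. It is a base, so Lemma~\ref{Lem_Base}(ii) provides a neighbourhood $U$ of $\gamma$ in which every admissible exact modification preserves transitivity. After shrinking $U$, we have $\om=df$ on $U\setminus Z_1$, where $f=\Re z^{3/2}$ near $q$.

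\smallskip
\emph{Step 2: a ball.} Let $B_0\subset U$ be a round coordinate ball about $q$ which meets $\gamma$ in a radius. Rescaling the chart and, temporarily, $\om$, we may assume that it is the unit ball. We trivialize $\cI$ along $\gamma\setminus\{q\}$ by the lift. The restriction of $f$ to $\partial B_0$ has a nondegenerate maximum at the point $y_0:=\gamma\cap\partial B_0$. By the Morse lemma there are coordinates $(s,x)$ near $y_0$ with
\[
f=s,\qquad \gamma=\{x=0\},\qquad B_0=\{|x|^2\le1-s\}.
\]
Extend them to tubular coordinates along the rest of $\gamma$ which agree, up to a shift of $s$, with Morse coordinates at $p=\gamma(s_0)$. Let $\gamma(s_1)$ be the endpoint, and put $h(s):=f(s,0)$. Then $h'>0$ for $s<s_0$, $h'<0$ for $s>s_0$, and $h(s_1)<0$. We may arrange that
\[
f=h(s)+\chi(s)|x|^2,
\]
where $\chi\ge0$ is supported in a short interval about $s_0$ and equals $1$ near $s_0$. Indeed, this already holds near $y_0$ and $p$. Elsewhere $h'\ne0$, so this equation defines a new coordinate $s$ near $\gamma$ by the implicit function theorem.

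For small $\delta>0$ choose a smooth function $w\colon[1-2\delta,s_1]\to[0,2\delta]$ such that $w\ge1-s$, with equality near the left end, $w=\delta$ near the support of $\chi$, and the only zero of $w$ is a simple zero at $s_1$. Then
\[
B:=B_0\cup\{|x|^2\le w(s)\}\subset U
\]
is a smooth ball, obtained from $B_0$ by pushing out a thin finger. It meets $Z(\om)$ in $p$ and the unknotted arc $B_0\cap Z$. We call the ends of this arc the poles of $S:=\partial B$.

On the finger, $f|_S=h+\delta\chi$. Hence the zero set of $f|_S$ consists of three meridians of $\partial B_0$ and one circle on the finger, and $0$ is a regular value away from the poles. For small $\delta$, the critical points of $f|_S$ on the finger are the circle $s=s_0$ and the tip. Along this circle $f$ is positive and increases outwards. At the tip $f$ is negative and decreases outwards.

It follows that there is a vector field $V$ near $S$ which points out of $B$, equals the Euler field of the chart near the poles, and satisfies
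\begin{equation}\label{Eq_V}
Vf=\tfrac32f .
\end{equation}
Indeed, these conditions are convex, so it suffices to meet them locally. On the round part take the Euler field. Where $d(f|_S)\ne0$, the function $f$ and a defining function of $S$ are part of a coordinate system, so their derivatives along $V$ can be prescribed. At the remaining points take a positive multiple of an outward normal field.

\smallskip
\emph{Step 3: refilling.} By Lemma~\ref{Lem_F}, there is an orientation-preserving diffeomorphism $\theta\colon S^2\to S$ which preserves the poles and carries the zero set of $F$ to that of $f$. We can take $\theta$ near each pole to be of the form $z=\xi\zeta$, where $\zeta=zG^{2/3}$ is regarded as a chart on $S^2$ and $\xi^3=1$. Here $\xi$ is chosen so that the sectors containing the circles correspond. One then extends $\theta$ along the three arcs and over the three complementary discs.

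The line bundles on the twice punctured spheres are isomorphic. Away from the poles, $f\circ\theta$ and $F$ vanish simply along the same curves. Thus, for one of the two isomorphisms,
\[
f\circ\theta=e\cdot F|_{S^2}
\]
with a smooth function $e>0$ equal to $1$ near the poles.

The pair $(B,B\cap Z)$ is diffeomorphic to the unit ball with its axis. An orientation-preserving diffeomorphism of $S^2$ fixing the poles is isotopic to the identity through such maps. Hence $\theta$ extends to a diffeomorphism $\Theta$ from the unit ball to $B$ which takes the axis to $B\cap Z$. By the uniqueness of collars for pairs we may assume that, for $r$ near $1$ and $y\in S^2$, the point $\Theta(ry)$ is obtained from $\theta(y)$ by the flow of $V$ for time $\log r$. By~\eqref{Eq_V},
\[
f(\Theta(ry))=r^{3/2}e(y)F(y)\qquad\text{for $r$ near $1$.}
\]

Let $\kappa:=\min e$, and let $\lambda(r)$ be a smooth non-decreasing function equal to $0$ near $0$ and to $1$ near $1$. Define $f'$ on $B$ by
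\[
f'(\Theta(ry)):=E(r,y)F(y),\qquad E:=\lambda r^{3/2}e(y)+(1-\lambda)\kappa r^{7/2}.
\]
Then $f'=f$ near $S$. For $r>0$ we have $E>0$ and $\partial_rE>0$. Off the axis, the radial derivative of $f'$ is non-zero where $F(y)\ne0$, and the spherical derivative is non-zero where $F(y)=0$. Near the centre $f'\circ\Theta=\kappa F$, which is of type (D) after a dilation. Near the other points of the axis $E$ depends only on $r$, so $f'\circ\Theta=\Re\,(E^{2/3}\zeta)^{3/2}$ is of type (L).

Thus $\om':=\om+d(f'-f)$ is admissible and has the required zero set. It is transitive by the choice of $U$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{Thm_Classes}}]
Let $(\om,Z,\cI)$ be a $\Z/2$ harmonic 1-form. By Lemma~\ref{Lem_Basic}, $[\om]\ne0$ and $\om$ is smooth near $Z_0$. Since $\om$ vanishes on $Z_0$, so does its class.

Conversely, let $c\neq0$ and $c|_{Z_0}=0$. Proposition~\ref{Prop_Transitive} and finitely many applications of Proposition~\ref{Prop_Absorb} give a transitive admissible form in $c$ with $Z(\om)=Z$. Proposition~\ref{Prop_Metric} provides the metric.
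\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{Thm_Main}}]
The meridians form a basis of $H_1(M\setminus Z;\Z)$, so there is a unique $\cI\to M\setminus Z$ with branching set $Z_1$. By Lemma~\ref{Lem_Dictionary}, (a) holds if and only if some metric admits a $\Z/2$ harmonic 1-form $(\om,Z,\cI)$. By Lemma~\ref{Lem_Basic} this forces $Z_1\ne\varnothing$, since $H^1(M;\R)=0$. For the same reason $H^1(\hat M;\R)$ has no invariant part, and so
\[
H^1(M\setminus Z_1;\cI)\cong H^1(\hat M;\R).
\]
A class restricts to zero on $Z_0$ exactly when it vanishes on all components of $\pi^{-1}(Z_0)$. Hence Theorem~\ref{Thm_Classes} shows that (a) and (b) are equivalent. The last assertions follow because $b_1(\hat M)>0$ if and only if $\Delta_{Z_1}(-1)=0$, see~\cite[Ch.\,9]{Lic} and~\cite[Sect.\,5.5]{Kaw}.
\end{proof}

We now turn to blow up sets which need not be smooth.

\begin{lem}\label{Lem_Surface}
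Let $(\om,Z,\cI)$ be a $\Z/2$ harmonic 1-form on an integral homology sphere. Let $Y$ be a closed set with $Z_1\subset Y\subset Z$. Suppose that $\om$ has a bounded $\cI$-valued primitive $f$ on $U\setminus Z_1$ for some neighbourhood $U$ of $Y$. Then $H^1_c(M\setminus Y;\cI)\ne0$, and there is a closed connected surface $\Sigma\subset M\setminus Y$ such that $\cI|_\Sigma$ is trivial and $Z_1$ meets both sides of $\Sigma$.
\end{lem}
\begin{proof}
Let $\chi$ be supported in $U$ and equal to $1$ near $Y$. The closed form $\om':=\om-d(\chi f)$ has compact support in $M\setminus Y$. By~\eqref{Eq_Orth}, $\int\om'\wedge*\om=\|\om\|^2_{L^2}>0$. Thus $*\om$ pairs non-trivially with $H^1_c(M\setminus Y;\cI)$, and therefore with a compactly supported class with coefficients in the bundle of integers $\cI_\Z\subset\cI$.

Such a class is represented by a compactly supported section of the circle bundle $\cI/\cI_\Z$. Make this section transverse to the constant section $\frac12$. The two sections then agree along a closed surface which has normal bundle $\cI$ and is Poincar\'e dual to the class. Hence $\int_\Sigma*\om\ne0$ for some component $\Sigma$ of this surface.

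Since $M$ is a homology sphere, $\Sigma$ separates $M$, so $\cI|_\Sigma$ is trivial. Suppose one side $W$ of $\Sigma$ misses $Z_1$. Then $\cI|_W$ extends over $M$ by the trivial bundle on the other side, and so it is trivial. Stokes' theorem gives $\int_\Sigma*\om=0$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{Thm_Singular}}]
Let $(\om,Z,\cI)$ be given by Lemma~\ref{Lem_Dictionary}. By~\cite[Sect.\,2]{H22}, a solution of~\eqref{Eq_SW} with $\operatorname{tr}\Psi_k\neq0$ has parallel trace, and its trace-free part is an ordinary harmonic 1-form. On a homology sphere $|\Psi_k|$ is then constant. Since $Z\ne\varnothing$, we conclude that $\operatorname{tr}\Psi_k=0$ for large $k$. By the same reference these solutions are flat stable $\mathrm{PSL}(2,\R)$-connections with imaginary parts $\Cl^{-1}(\Psi_k)$. They lift to $\mathrm{SL}(2,\C)$ because $H^2(M;\Z/2)=0$. Thus, up to scale, $\om$ is a boundary point of Taubes' compactification of the space of flat $\mathrm{SL}(2,\C)$-connections. We use three known results.
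\begin{enumerate}[(1)]
\item Such a boundary point is the differential of a harmonic map $u$ from the universal covering of $M$ to an $\R$-tree~\cite[Thms.\,1.1 and 1.2]{HWZ}. That is, away from $Z$ the map $u$ is locally a primitive of $\om$ followed by an isometric embedding of an interval.
\item A harmonic map to an $\R$-tree sends a small ball about any point into a locally finite subtree~\cite{Sun}; see also~\cite[Thm.\,2.35]{DW}.
\item The set $Z$ has finite one-dimensional Hausdorff measure~\cite{Zh}.
\end{enumerate}

Let $x\in Z_1$. By (2), $u$ maps a small ball $B$ about $x$ into a finite star with centre $u(x)$. On any interval in a star, with arclength parameter $\ell$, the distance to the centre has the form $|\ell-\ell_0|$. By (1), each point of $B\setminus Z$ therefore has a neighbourhood with a unique primitive $f$ of $\om$ such that $|f|=\mathrm{dist}(u,u(x))$. These primitives form a bounded section of $\cI$ over $B\setminus Z$, which extends over $B\setminus Z_1$. Near a point of $Z_1$ the bundle $\cI$ has no non-zero parallel sections, so the germ of a primitive at such a point is unique. Hence the local primitives fit together near $Z_1$. Lemma~\ref{Lem_Surface} with $Y=Z_1$ now proves all claims except the one about $Z$.

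Suppose that $Z$ is connected. By (3) it is a continuum of finite length, hence locally connected~\cite{EH}. Near each $x\in Z$ there is a primitive $f$ with $|f|(x)=0$. For $x\in Z_1$ this was just shown, and elsewhere $\om$ is smooth. The function $|f|$ is Lipschitz, with gradient bounded by $|\om|$, so its local Lipschitz constant is arbitrarily small near $Z$. By (3) it maps $Z$ to a null set. It is therefore constant on connected subsets of $Z$, and so it vanishes on a neighbourhood of $x$ in $Z$. Germs of primitives vanishing on $Z$ are unique, so they fit together near $Z$. Lemma~\ref{Lem_Surface} with $Y=Z$ yields a surface which separates $Z$, a contradiction.
\end{proof}

\appendix
\section{The zero set of $F$}\label{App_F}

This appendix contains the proof of Lemma~\ref{Lem_F}. Homogeneity is clear. With $\Delta=4\partial_z\partial_{\bar z}+\partial_t^2$ we have $\Delta(t^2z^{3/2})=2z^{3/2}$ and $\Delta(|z|^2z^{3/2})=10z^{3/2}$. The other terms in~\eqref{Eq_F} are harmonic, so $\Delta F=0$.

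By Euler's identity, $dF\neq0$ wherever $F\ne0$. It remains to describe the zero set and to see that $0$ is a regular value off the axis. Near the poles, $\zeta$ is a chart on $S^2$ which depends smoothly on $\e_0$, and the zero set consists of three rays along which $F$ vanishes simply. Away from the poles, project $S^2$ radially to the cylinder $z=e^{i\theta}$ and put $u:=2\cos\theta-1\in[-3,1]$. The identities
\[
\cos\tfrac{3\theta}2=u\cos\tfrac\theta2,\qquad
\cos\tfrac{7\theta}2=(u^3+2u^2-u-1)\cos\tfrac\theta2
\]
give
\[
F=Q\cos\tfrac\theta2+\e_0\,t\sin\tfrac{5\theta}2,\qquad
Q:=ut^2-\tfrac25(u+2)\bigl(u^2-\tfrac12\bigr).
\]

First let $\e_0=0$. The zero set is the union of the line $\theta=\pi$ and the curve $Q=0$. This curve misses $u=0$ and is given by
\[
t^2=\frac{2(u+2)(u^2-\frac12)}{5u}.
\]
On it $\partial_tQ=2ut\ne0$ unless $t=0$. If $t=0$, then $u$ is a simple root of the cubic and lies in $(-3,1)$, so $\partial_\theta Q\neq0$. The right hand side is non-negative on three intervals, which contribute as follows:
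\begin{itemize}
\item $u\in[1/\sqrt2,1]$ gives an oval around $(\theta,t)=(0,0)$;
\item $u\in[-1/\sqrt2,0)$ gives two arcs from $t=-\infty$ to $t=+\infty$, asymptotic to $\theta=\pm\pi/3$;
\item $u\in[-3,-2]$ gives an oval $O$ around $(\pi,0)$, which crosses the line $\theta=\pi$ transversely at $t=\pm t_0$, where $t_0^2=17/15$.
\end{itemize}
The two crossings are nondegenerate saddles of $F$, and they are the only critical points on the zero set.

For small $\e_0>0$ the zero set therefore stays regular and changes by an isotopy away from the crossings. At the crossings, the leading terms of $F$ are
\[
\pm t_0\bigl(3(\theta-\pi)(t\mp t_0)+\e_0\bigr).
\]
By the Morse lemma with a parameter, the critical values become $\pm\e_0t_0+O(\e_0^2)\ne0$, and both crossings are resolved in the same way. Drawing $\theta$ horizontally and $t$ vertically, the upper branch is joined to the left one, and the right branch to the lower one.

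Starting from $t=+\infty$, the resolved curve thus comes down the line, descends the left half of $O$, climbs the middle segment, descends the right half of $O$, and continues to $t=-\infty$. The line and $O$ have become a single arc. Together with the other two arcs and the first oval, this gives three arcs and one circle, as claimed.\qed

\end{document}
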